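# THE COALESCENCE LIMIT OF THE SECOND PAINLEVÉ HIERARCHY

Claude

*Autonomous unpublished manuscript*

AMS classification numbers: 34M55, 34M35, 34E10, 37K10

**Abstract.** Halburd and Joshi showed that, as the second Painlevé equation degenerates to the first, simple poles of opposite residue come within $O(\epsilon^3)$ of each other. We determine how poles coalesce for every member of the second Painlevé hierarchy. The limiting equation of order $2n$ has double poles of $n$ kinds, labelled by an index $k=1,\dots,n$. For every solution and all but countably many initial points, a pole of index $k$ is the limit of exactly $k(k+1)$ simple poles. These form pairs whose separation is asymptotic to $\epsilon^3$. The pairs lie asymptotically on concentric regular polygons with $2k-1,\,2k-5,\dots$ vertices and radii of exact orders $|\epsilon|^{6/(2k-1)},\,|\epsilon|^{6/(2k-5)},\dots$. Upper bounds of the same orders for the separations and for the outer radius hold without exception.

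## 1 Introduction

The Painlevé property requires all movable singularities of solutions to be poles. A limit between two equations with this property may nevertheless change the order of the poles. The basic example involves
$$P_I:\quad y''=6y^2+z,\qquad\qquad P_{II}:\quad u_{xx}=2u^3+xu+\alpha .$$
Painlevé's substitution
$$x=\epsilon^2z-6\epsilon^{-10},\qquad u=\epsilon y+\epsilon^{-5},\qquad \alpha=4\epsilon^{-15}\tag{1}$$
turns $P_{II}$ into
$$y''=6y^2+z+\epsilon^6(2y^3+zy).\tag{2}$$
The poles of solutions are simple for $\epsilon\ne0$ and double for $\epsilon=0$. Halburd and Joshi [8] proved that solutions of (2) with fixed initial values converge to those of $P_I$ away from the poles. Integrating along curves of steepest ascent, they also bounded the distance between two coalescing poles by $O(\epsilon^3)$.

The same limit was studied by isomonodromy methods by Kapaev and Kitaev [9], and for rational solutions by Buckingham and Miller [2]. Takano [15] realised the confluences of the second order Painlevé systems as deformations of their spaces of initial conditions. Both $P_I$ and $P_{II}$ begin hierarchies $P_I^{(n)}$, $P_{II}^{(n)}$ of equations of order $2n$, and Pickering [13] found coalescence limits between higher order equations. We know of no description of what happens to the poles in such limits.

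That is the problem treated here. At a pole $\hat z$, a solution of $P_I^{(n)}$ satisfies
$$y_I\sim \frac{N}{(z-\hat z)^2},\qquad N=\frac{k(k+1)}2,\qquad 1\le k\le n\tag{3}$$
(see [3, 14]). We call $k$ the *index* of the pole. Only $k=1$ occurs for the second order equation.

Our main result, Theorem 10, says that a pole of index $k\geq 2$ splits into exactly $N$ pairs of simple poles, provided the initial point avoids a discrete set. Each pair has separation $\epsilon^3(1+O(\epsilon^2))$. The pairs are arranged on concentric regular polygons which shrink at different rates. Thus the bound of [8] persists within each pair, but fails for the cluster as a whole. For example, a pole of index 4 is the limit of twenty simple poles: seven pairs on a heptagon of size $|\epsilon|^{6/7}$ and three pairs on a triangle of size $|\epsilon|^2$.

Section 2 writes the degeneracy $P_{II}^{(n)}\to P_I^{(n)}$ for all $n$ in terms of Gardner's transformation [12]. Section 3 treats an autonomous model and proves that certain Hankel determinants never vanish. In section 4 we show that solutions are jointly meromorphic in $(z,\epsilon)$. For this we remove a pole by Darboux transformations, as in Duistermaat and Grünbaum [7], and carry the differential equation along.

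Section 5 contains the bounds valid for all solutions (Theorem 8), the exact separation for equation (2) (Corollary 9), and the main result. Concentric rings of this kind were found by Yang and Yang [17] in explicit rational solutions of the KP equation, for generic values of their free parameters. In our problem the corresponding parameters are determined by a transcendental solution, and section 3 is needed to show that they are nondegenerate.

## 2 Two Painlevé Hierarchies

Throughout, $t=\epsilon^3$, and both $\partial$ and a prime denote $d/dz$. Put
$$K_\lambda[U]=\partial^3+4(U-\lambda)\partial+2U'.$$
Direct calculation gives Miura's factorisation
$$K_0[w'-w^2]=(\partial-2w)\,\partial\,(\partial+2w).\tag{4}$$
The Lenard polynomials are defined by $L_0=\frac12$ and $\partial L_{j+1}[U]=K_0[U]L_j[U]$, with no constant term in $L_{j+1}$. Thus $L_1=U$ and $L_2=U''+3U^2$. We use the following standard properties (see [4, 5]).

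(a) For $j\ge1$, $L_j=U^{(2j-2)}+\cdots$ is a differential polynomial, homogeneous of weight $2j$ when $U^{(i)}$ has weight $i+2$. Its linearisation is formally self-adjoint, and each $L_i\,\partial L_j$ is the derivative of a differential polynomial.

(b) For constant $c$, $L_j[U+c]-L_j[U]$ is a linear combination of the $c^{j-i}L_i[U]$ with $i<j$.

(c) $(\partial+2w)L_j[w'-w^2]$ is odd in $w$.

Fix $n\ge1$ and complex constants $c_0,\dots,c_n$ with $c_n=1$. The two hierarchies are
$$P_I^{(n)}:\qquad \sum_{m=0}^nc_mL_{m+1}[-2y]+2z=0,$$
$$P_{II}^{(n)}:\qquad \Big(\frac d{dx}+2u\Big)\sum_{j=1}^n\tau_jL_j[u_x-u^2]=xu+\alpha,\qquad \tau_n=1 .$$
The second is written as in [11], with derivatives taken in $x$. To connect them, set
$$w=t^{-1}+ty,\qquad U=w'-w^2+t^{-2}=-2y+ty'-t^2y^2 .\tag{5}$$
The map $y\mapsto U$ is Gardner's transformation. Define
$$B_m(\lambda)=\sum_{j=0}^m(4\lambda)^{m-j}L_j[U],\qquad E_m=\frac2t\Big\{4^mt^{-2m-1}-(\partial+2w)B_m(t^{-2})\Big\},\tag{6}$$
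and consider the equation
$$P_{II}^{(n)}(\epsilon):\qquad \sum_{m=0}^nc_mE_m+2z(1+t^2y)=0 .$$

For $\epsilon\neq0$ this is $P_{II}^{(n)}$ in other variables. Indeed, by (b) we have $\sum c_mB_m(t^{-2})=\sum_{j=0}^ng_jL_j[w'-w^2]$, where the $g_j$ are independent of $z$ and $g_n=1$. With $\sigma=\epsilon^{6/(2n+1)}$, the change of variables is
$$x=\sigma(z-g_0t^{-2}),\qquad u=\frac w\sigma,\qquad \tau_j=g_j\sigma^{2j-2n},\qquad \alpha=\sum_{m=0}^n4^mc_mt^{-2m-3}.$$
For $n=1$ and $c_0=0$ we recover (1) and (2). For $n=2$ and $c_0=c_1=0$ we obtain
$$y''''-20yy''-10y'^2+40y^3-z=\epsilon^6(10y^2y''+10yy'^2-30y^4+zy)-6\epsilon^{12}y^5 .$$

**Lemma 1.** *(i) $E_m$ is a polynomial in $t^2,y,\dots,y^{(2m)}$, in which $y^{(2m)}$ occurs only in the term $-2y^{(2m)}$. At $t=0$ it equals $L_{m+1}[-2y]$. Hence $P_{II}^{(n)}(\epsilon)$ is a regular perturbation of $P_I^{(n)}$.*

*(ii) On any solution of $P_{II}^{(n)}(\epsilon)$, the polynomial $B(\lambda)=\sum c_mB_m(\lambda)-\frac12t^2z$ satisfies*
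$$K_\lambda[U]B=\rho(\lambda):=2(t^2\lambda-1).\tag{7}$$

**Proof:** By (6), $E_m$ is a Laurent polynomial in $t$ whose coefficients are differential polynomials in $y$ without constant term. Its highest derivative is read off from (a). Replacing $t$ by $-t$ changes the sign of $w$, so (b) and (c) show that $E_m$ is even in $t$.

The Lenard recursion gives $K_\lambda[U]B_m=\partial L_{m+1}[U]$. Taking $\lambda=t^{-2}$ and using (4), we get
$$\big(1+t^2y-\tfrac t2\partial\big)\,\partial E_m=\partial L_{m+1}[U].$$
The right side is a polynomial in $t$. Comparison of the lowest powers of $t$ completes the proof of (i).

Next,
$$K_\lambda[U]B=\sum c_m\partial L_{m+1}[U]-t^2(2U+zU')+2t^2\lambda .$$
For $t\ne0$ the differential equation implies that $(\partial+2w)B(t^{-2})$ is constant. By (4), the displayed expression then vanishes at $\lambda=t^{-2}$, which gives (7). For $t=0$, (7) is the derivative of $P_I^{(n)}$. $\square$

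## 3 An Autonomous Model Problem

Write $\zeta=z-\hat z$ and $V=-2y$. Near a pole, the dominant part of $P_I^{(n)}$ is the autonomous equation $L_{n+1}[V]=0$. For $V=-\mu\zeta^{-2}$ we have
$$K_0[V]\zeta^s=(s-1)\big(s(s-2)-4\mu\big)\zeta^{s-3}.$$
Hence $L_j[V]=\ell_j\zeta^{-2j}$, where
$$\ell_0=\frac12,\qquad \ell_{j+1}=\frac{2(2j+1)\big(j(j+1)-\mu\big)}{j+1}\,\ell_j .\tag{8}$$
The nonzero solutions of this form are therefore $V_*=-k(k+1)\zeta^{-2}$ with $1\le k\le n$. Fix such a $k$. Then $\ell_j\ne0$ precisely when $j\le k$.

The linearisation of $L_{m+1}$ at $V_*$ sends $\zeta^s$ to $P_m(s)\zeta^{s-2m}$, where $P_m$ is monic of degree $2m$. Put $P=P_n$. Up to a shift by 2, its roots are the Kovalevskaya exponents, which were determined by Chiba [3]. We include a short derivation.

**Lemma 2.** *The polynomial $P$ has simple roots and is given by*
$$P(s)=\prod_{j=0}^{k-1}(s+2j+3)(s-2n-2-2j)\prod_{j=0}^{n-k-1}(s-2j)(s-2k-1-2j).\tag{9}$$

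**Proof:** For $m>k$ we have $L_m[V_*]=0$, so the linearised Lenard recursion reads
$$P_m(s)=\frac{(s-2m+1)(s-2m+2k+2)(s-2m-2k)}{s-2m}\,P_{m-1}(s).$$
Let $1\le j\le k$, and iterate from $m=k+1$ to $m=k+j$. At $s=2k+2j$ one denominator vanishes and none of the numerators does. Since $P_{k+j}$ is a polynomial, $P_k(2k+2j)=0$.

Self-adjointness gives $P_k(s)=P_k(2k-1-s)$, so the other roots of $P_k$ are $-3,-5,\dots,-2k-1$. This proves (9) for $n=k$, and the recursion gives it for $n>k$. The roots listed in (9) are distinct. $\square$

The negative roots correspond to perturbations which split the pole. These are described by the rational solutions of the KdV hierarchy [1, 5]. If $\varphi_j$ is the coefficient of $\kappa^{2j+1}$ in $\sinh(\kappa\zeta+\sum_{i<k} a_i\kappa^{2i+1})$, and $\operatorname{Wr}$ denotes the Wronskian, then
$$V=2\partial^2\log \operatorname{Wr}(\varphi_0,\dots,\varphi_{k-1})\quad\text{satisfies}\quad \frac{\partial V}{\partial a_i}=4^{-i}\partial L_{i+1}[V].$$
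To first order in $a=(a_0,\dots,a_{k-1})$, therefore,
$$\varphi_j=\frac{\zeta^{2j+1}}{(2j+1)!}+\sum_{i\le j}a_{j-i}\frac{\zeta^{2i}}{(2i)!},\qquad V=V_*+\sum_{i<k}a_i\mu_i\zeta^{-2i-3},\tag{10}$$
where $\mu_i=-2(i+1)4^{-i}\ell_{i+1}\ne0$.

In section 5 the splitting caused by the degeneracy will be expressed through the numbers
$$\gamma_i=\frac1{(2i-1)\,\mu_i\,P'(-2i-3)},\qquad 1\le i\le k-1 .$$

**Lemma 3.** *For $1\le r\le k/2$, we have $\det(\gamma_{k-1-l-m})_{0\le l,m<r}\neq0$.*

**Proof:** For $2\le i\le k-1$, equations (8) and (9) give
$$\frac{\mu_i}{\mu_{i-1}}=\frac{(2i+1)(i-k)(i+k+1)}{2i},$$
$$\frac{P'(-2i-3)}{P'(-2i-1)}=\frac i{i-k}\cdot\frac{2i+2n+2k+3}{2i+2n+3}\cdot\frac{2i+2n-2k+1}{2i+1}\cdot\frac{i+n+1}{i+k+1}.$$
Consequently
$$\frac{2\gamma_{i-1}}{\gamma_i}=T(i):=(i+n+1)\,\frac{(2i-1)(2i+2n+2k+3)(2i+2n-2k+1)}{(2i-3)(2i+2n+3)} .$$
Put $\xi_m=2^m\gamma_{k-1-m}$ and $F_m(X)=\prod_{j=0}^{m-1}T(k-1-X-j)$. Then $\xi_{l+m}=\xi_lF_m(l)$, so it suffices to prove that $\det(F_m(l))\ne0$. By Newton's interpolation formula,
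$$\det\big(F_m(l)\big)=\Big(\prod_{l<r}l!\Big)\det\big(F_m[0,1,\dots,l]\big),$$
where the square brackets denote divided differences.

We compute the last determinant modulo 2. Let $R$ be the ring of fractions $F/G$ with $F\in\mathbf Z[X]$ and $G\in1+2\mathbf Z[X]$. At integers, elements of $R$ take rational values with odd denominators. For each integer $l$, the linear map $F\mapsto(F(X)-F(l))/(X-l)$ preserves $R$, and hence also $2R$.

The five linear factors in the fraction defining $T$ are all congruent to 1 modulo 2. Thus $F_m$ is congruent modulo $2R$ to a monic integer polynomial of degree $m$. It follows that $F_m[0,\dots,l]$ is congruent modulo 2 to $0$ for $l>m$, and to $1$ for $l=m$. The determinant of divided differences is therefore a ratio of odd integers. $\square$

## 4 Local Meromorphic Solutions

Let $y_I$ be a solution of $P_I^{(n)}$ which is meromorphic in a simply connected domain $\Omega$. The Painlevé property of the hierarchy [6, 14] allows $\Omega=\mathbf C$, but our proofs do not use it.

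By a *family through $y_I$* we mean a solution $y(z,t)$ of $P_{II}^{(n)}(\epsilon)$ whose $2n$ initial values at a regular point $z_0$ of $y_I$ are holomorphic in $t^2$ near $0$ and agree with those of $y_I$ at $t=0$. The case considered in [8] is that of initial values independent of $t$.

By Lemma 1 and analytic dependence on parameters (compare [8, Theorem 1]), a family can be continued along any path in $\Omega$ avoiding the poles of $y_I$, once $t$ is small enough. The continuation is holomorphic in $(z,t^2)$. This section describes what happens at the poles.

**Theorem 4.** *Let $\hat z$ be a pole of $y_I$ of index $k$, let $N=k(k+1)/2$, and let $y$ be a family through $y_I$. There are a disc $D$ centred at $\hat z$ and a number $\delta>0$ such that*
$$y(z,t)=\frac1t\,\partial\log\frac{p(z,t)}{p(z,-t)}+h(z,t),\qquad z\in D,\quad 0<|t|<\delta,\tag{11}$$
*where*

1. *$p$ is a monic polynomial of degree $N$ in $z$, with coefficients holomorphic for $|t|<\delta$, and $p(z,0)=(z-\hat z)^N$;*
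2. *$h$ is holomorphic in $D\times\{|t|<\delta\}$ and even in $t$;*
3. *with $U$ as in (5), $U-2\partial^2\log p$ is holomorphic in $D\times\{|t|<\delta\}$.*

The proof uses two lemmas. Say that a function $V$ has *type $j$* at $\hat z$ if
$$V=-j(j+1)\zeta^{-2}+(\text{an even holomorphic function of }\zeta)+O(\zeta^{2j+1}).$$
This is the trivial monodromy condition of [7]. Type 0 means holomorphic. The first lemma collects the facts we need about the Laurent series of the hierarchy (compare [3, 14]).

**Lemma 5.** *At any pole of a solution of $P_I^{(n)}$, the function $V=-2y_I$ has type $k$ for some $1\le k\le n$. For every $\hat z$ and every such $k$, there is a local solution with a pole of index $k$ at $\hat z$.*

**Proof:** By induction on $j$, if $V$ has a simple pole then $L_j[V]$ has a pole of order $2j-1$. Similarly, if $V$ has a pole of order $d\ge3$ then $L_j[V]$ has one of order $dj$. In either case nothing can balance $L_{n+1}$. So the pole is double, and (8) gives (3).

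Write $V=V_*+\sum_{s\ge-1}v_s\zeta^s$ and $F=\sum c_mL_{m+1}[V]+2z$. The coefficient of $\zeta^{s-2n}$ in $F$ is $P(s)v_s$ plus a polynomial in the earlier coefficients. Each $L_j$ takes even functions to even functions. Hence, if $s\le2n-1$ is odd and all earlier odd coefficients vanish, that polynomial is zero. Since $P$ has no odd root in $[-1,2k-1]$, $V$ has type $k$.

For existence we solve recursively, taking $v_s=0$ for odd $s\le2n-1$. It remains to check compatibility at the even roots of $P$.

First let $s\le2(n-k)-2$. The terms of $V$ chosen so far are even. For even $V$, the $L_j[V]$ have poles of order at most $2k$; this follows by induction from $K_0[V_*]\zeta^{-2k}=0$. As $s-2n<-2k$, the condition holds.

Now let $s=2n+2j$ with $1\le j\le k$, so that $F=f\zeta^{2j}+\cdots$. By (a),
$$-2j\ell_jf=\operatorname{Res}(F\,\partial L_j)=\operatorname{Res}(2z\,\partial L_j)=-2\operatorname{Res}L_j .$$
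The odd terms of $L_j[V]$ have order at least $2n+3-2j>0$, so $f=0$.

The formal solution converges by Malgrange's theorem [10], because the equation linearised along it has a regular singular point at $\hat z$. $\square$

**Lemma 6.** *Suppose that $K_\lambda[V]B=\rho$ with $\rho$ independent of $z$, and that $f'+f^2+V=0$. Put*
$$\tilde V=V+2f',\qquad \tilde B=B-\frac{(B'-2fB)'}{2\lambda}.$$
*Then $K_\lambda[\tilde V]\tilde B=\rho$.*

**Proof:** Let $g=B'-2fB$. By (4) with $w=-f$, the hypothesis is $(\partial+2f)g'-4\lambda B'=\rho$. Hence $(\partial+2f)\tilde B=-g-\rho/(2\lambda)$. By (4) with $w=f$,
$$K_\lambda[\tilde V]\tilde B=-(\partial-2f)g'-4\lambda B'+2g''=\rho.\qquad\square$$

We also use the elementary fact that meromorphic functions $\phi_i=\zeta^{e_i}(1+O(\zeta))$ with distinct orders satisfy
$$\operatorname{Wr}(\phi_1,\dots,\phi_m)=\prod_{i<j}(e_j-e_i)\;\zeta^{\sum e_i-m(m-1)/2}\,(1+O(\zeta)).\tag{12}$$

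**Proof of Theorem 4:** Put $V(z,t)=U(z+t/2,t)$. After the same shift in $B$, equation (7) holds with $V$ in place of $U$.

*Removing the pole at $t=0$.* Suppose that $V^{[j]}$ has type $j\ge1$. The Frobenius recursion for $\psi''+V^{[j]}\psi=0$ at the exponent $-j$ has its only resonance at step $2j+1$. Parity shows that there is no obstruction there. We obtain a solution
$$\psi_j=\zeta^{-j}\big(1+\text{even terms}+O(\zeta^{2j+1})\big).$$
If $f_j=\psi_j'/\psi_j$, then $V^{[j-1]}=V^{[j]}+2f_j'$ has type $j-1$. Starting from $V^{[k]}=-2y_I$, we reach a holomorphic function $V^{[0]}$. Choose $D$ so small that $y_I$ and the $\psi_j$ have no zeros or poles in $\overline D\setminus\{\hat z\}$, and fix $z_1\in D\setminus\{\hat z\}$.

*Removing the poles for small $t$.* Continue the family to $z_1$ along any path avoiding the poles of $y_I$. Repeat the construction near $z_1$, starting from $V^{[k]}=V(z,t)$ and keeping the initial values of each $\psi_j$ at $z_1$ fixed. All the functions so obtained are holomorphic near $(z_1,0)$.

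Write $q=V^{[0]}$. Applying Lemma 6 $k$ times gives
$$K_\lambda[q]\sum_{j=-k}^nb_j\lambda^j=\rho(\lambda),\qquad b_n=\tfrac12 4^n .$$
Let $\rho_j$ be the coefficients of $\rho$, and put $b_{-k-1}=0$. Comparing powers of $\lambda$, we find
$$2b_nq'=4b_{n-1}'+\rho_n,\qquad b_j'''=-4qb_j'-2q'b_j+4b_{j-1}'+\rho_j\quad(-k\le j<n).$$
This is a closed polynomial system for $q$ and the $b_j,b_j',b_j''$.

At $t=0$, $q$ is holomorphic near $\overline D$. For each $\lambda\ne0$ the function $\sum b_j\lambda^j$ then solves a nonsingular linear equation there, so every $b_j$ is holomorphic near $\overline D$ as well. Analytic dependence on parameters, applied to the closed system, shows that $q$ is holomorphic in $D\times\{|t|<\delta\}$ for some $\delta>0$.

*Restoring the poles.* Let $H_j=\partial^2+V^{[j]}$ and $M=(\partial+f_k)\cdots(\partial+f_1)$. We have $H_j=(\partial+f_j)(\partial-f_j)$ and $H_{j-1}=(\partial-f_j)(\partial+f_j)$. Therefore
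$$MH_0=H_kM,\qquad (\partial-f_1)\cdots(\partial-f_k)M=H_0^k .$$
So $\ker M$ is a $k$-dimensional, $H_0$-invariant subspace of $\ker H_0^k$, depending holomorphically on $t$.

Let $C_0,S_0$ solve $H_0\phi=0$ with initial values $(1,0)$ and $(0,1)$ at $\hat z$. For $j\ge1$, let $H_0C_j=C_{j-1}$ and $H_0S_j=S_{j-1}$, with zero initial values. These functions are holomorphic in $D\times\{|t|<\delta\}$, and
$$C_j=\frac{\zeta^{2j}}{(2j)!}(1+O(\zeta)),\qquad S_j=\frac{\zeta^{2j+1}}{(2j+1)!}(1+O(\zeta)).$$
Those with $j<k$ form a basis of $\ker H_0^k$.

At $t=0$ we have $f_j\sim-j/\zeta$, so $M$ has exponents $1,3,\dots,2k-1$. Every element of $\ker M$ therefore vanishes at $\hat z$. The coefficient of $C_j$ in $\phi\in\ker M$ is $(H_0^j\phi)(\hat z)$, which is zero by invariance. Hence at $t=0$ the kernel is spanned by $S_0,\dots,S_{k-1}$.

For small $t$, the kernel consequently contains an element $S_{k-1}+\sum_{i<k}a_{k-1-i}(t)C_i$, with $a_i$ holomorphic and $a_i(0)=0$. Applying powers of $H_0$ gives the basis
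$$\varphi_j=S_j+\sum_{i\le j}a_{j-i}(t)\,C_i,\qquad 0\le j<k.\tag{13}$$
Let $W(z,t)$ be its Wronskian. Abel's formula gives $W'/W=-\sum f_j$, and so
$$V=q+2\partial^2\log W.\tag{14}$$

By (12), $W(z,0)$ vanishes at $\hat z$ to order exactly $N$. Let $p$ be the Weierstrass polynomial of $W(z-t/2,t)$. After shrinking $D$ and $\delta$, statements 1 and 3 hold.

Since $y$ is even in $t$, (5) gives $2ty'=U(z,t)-U(z,-t)$. Integrating from $z_1$, we see that $ty-\partial\log(p(z,t)/p(z,-t))$ is holomorphic in $D\times\{|t|<\delta\}$. It is odd in $t$, so it equals $th$ with $h$ as in statement 2. $\square$

**Corollary 7.** *For any compact $K\subset\Omega$, a family through $y_I$ is single valued and meromorphic in $(z,t)$ near $K\times\{0\}$. If $K$ contains no pole of $y_I$, then $y=y_I+O(\epsilon^6)$ uniformly on $K$.*

**Proof:** By (11), continuation of any branch around a pole of $y_I$ is trivial. Such loops generate the fundamental group of the complement of the poles in $\Omega$. The local descriptions therefore agree, and finitely many of them cover $K$. $\square$

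## 5 Coalescence of Poles and the Second Painlevé Hierarchy

We keep the notation of section 4 and take $\epsilon\ne0$ small. We begin with the estimates that hold for every family.

**Theorem 8.** *The poles $z_i$ of $y$ in $D$ are simple. Their residues are $m_i\epsilon^{-3}$, where the $m_i$ are integers with $\sum m_i=0$ and $0<\sum|m_i|\le2N$. Moreover:*

1. *If $k\ge2$, then $z_i-\hat z=O(|\epsilon|^{6/(2k-1)})$.*
2. *If $k=1$, there are exactly two poles $z^\pm$, with residues $\pm\epsilon^{-3}$. They are holomorphic in $\epsilon^3$, and $z^\pm=\hat z\pm\frac12\epsilon^3+O(\epsilon^6)$.*
3. *Count $z_i$ with multiplicity $|m_i|$. The poles with $m_i>0$ can be matched with those with $m_i<0$ so that partners are at most $4N^3|\epsilon|^3$ apart. In any matching, some partners are at least $(1-o(1))|\epsilon|^3$ apart.*

**Proof:** The opening assertions follow from (11). There is at least one pole, since otherwise $y_I$ would be a uniform limit of holomorphic functions near $\hat z$.

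Expand the Wronskian of (13) by multilinearity, with $a_m=0$ for $m<0$:
$$W=\sum_{I,J}\pm\det(a_{j-i})_{j\in J,\,i\in I}\;W_{IJ}.\tag{15}$$
Here $I,J\subset\{0,\dots,k-1\}$ have equal size, and $W_{IJ}$ is the Wronskian of the $C_i$ with $i\in I$ and the $S_j$ with $j\notin J$. By (12), uniformly in $t$,
$$W_{IJ}=\omega_{IJ}\,\zeta^{N-e(I,J)}(1+O(\zeta)),\qquad e(I,J)=\sum_{j\in J}(2j+1)-\sum_{i\in I}2i .$$
The constants $\omega_{IJ}$ are nonzero and do not depend on $q$.

To estimate the $a_i$, write $y=y_I+t^2y_1+O(t^4)$ near a small circle about $\hat z$. The shift in the definition of $V$ removes the term linear in $t$ from (5), leaving
$$V=-2y_I+t^2V_1+O(t^3),\qquad V_1=-2y_1-y_I^2+\tfrac14y_I''.\tag{16}$$
On the other hand, regard the $a_i$ in (15) as independent variables. For $a=0$ and any small $t$, $W/\zeta^N$ is holomorphic and nonzero near $\hat z$. So (14) gives, on the same circle,
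$$V=V_*+(\text{a function holomorphic inside})+\sum_{i<k}a_iG_i+O(|a|^2+|t||a|),$$
where $G_i=2\partial^2(W^{-1}\partial W/\partial a_i)$ is evaluated at $a=0$, $t=0$. The leading term of $G_i$ depends only on the $\omega_{IJ}$, so it can be computed with $q=0$. By (10),
$$G_i=\mu_i\zeta^{-2i-3}(1+O(\zeta)).$$
Compare the Laurent coefficients of $\zeta^{-3},\zeta^{-5},\dots,\zeta^{-2k-1}$ in the two expressions for $V$. The part linear in $a$ is triangular with diagonal entries $\mu_i\neq0$. Hence there are constants $\nu_i$ such that
$$a_i=\nu_it^2+O(t^3),\qquad V_1-\sum_{i<k}\nu_iG_i\ \text{ is holomorphic at }\hat z.\tag{17}$$

Let $\theta=\max|a_i|^{1/(2i+1)}$, so that $\theta=O(|t|^{2/(2k-1)})$. The determinant in (15) is $O(\theta^{e(I,J)})$, and it vanishes if $I\ne\emptyset$ and $e(I,J)\le0$. Thus
$$W=\zeta^N\big(\omega_{\emptyset\emptyset}+O(\zeta)+O(\theta/\zeta)\big)\qquad\text{for }|\zeta|>\theta .$$
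The $N$ zeros of $W$ near $\hat z$ therefore satisfy $\zeta=O(\theta)$. The zeros of $p(\cdot,\pm t)$ are those of $W(\cdot,\pm t)$ shifted by $\pm t/2$. This proves statements 1 and 2.

By Theorem 4, $U$ has no residues, so by (5) neither has $w^2$. Since $w=t^{-1}+th+\sum m_i/(z-z_i)$, we obtain relations of Stieltjes type (compare [16]):
$$\frac1t+t\,h(z_i,t)+\sum_{j\ne i}\frac{m_j}{z_i-z_j}=0.\tag{18}$$
Join two poles if they are at most $2N^2|t|$ apart, and let $\mathcal C$ be a connected component of the resulting graph. Multiply (18) by $tm_i$ and sum over $\mathcal C$. The terms with $j\in\mathcal C$ cancel in pairs, so
$$\Big|\sum_{i\in\mathcal C}m_i\Big|\le\frac1{2N^2}\sum_{i\in\mathcal C}|m_i|\sum_{j\notin\mathcal C}|m_j|+O(t^2)\le\frac12+O(t^2).$$
The integer on the left must vanish. The poles can thus be matched within each component, and each component has diameter less than $4N^3|t|$.

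Finally, integrating around the circle,
$$\frac1t\sum m_iz_i=\frac1{2\pi i}\oint zy\,dz=N+O(t^2).$$
A matching has at most $N$ pairs, so the lower bound follows. $\square$

For the second order equation, the upper bound of [8] can now be replaced by an expansion.

**Corollary 9.** *For equation (2), each pole $\hat z$ of $y_I$ is the limit of exactly two poles of $y$. Their difference is a convergent odd power series in $\epsilon^3$, and for every family*
$$z^+-z^-=\epsilon^3+\frac{\hat z}{30}\,\epsilon^{15}+O(\epsilon^{21}).$$

**Proof:** Since $z^-(t)=z^+(-t)$, the difference $d=z^+-z^-$ is odd in $t$ and the midpoint $z_c$ is even. By (11) and (18),
$$y(z_c+\xi,t)=\frac{d/t}{\xi^2-d^2/4}+h_0(\xi)+t^2h_1(\xi)+O(t^4),\qquad d=\frac t{1+t^2h(z^+,t)},$$
with $h_0,h_1$ holomorphic. The Laurent series of $y_I$ gives $h_0=-\hat z\xi^2/10+O(\xi^3)$. Hence $d/t=1+O(t^4)$, and the coefficient of $t^2$ in the first formula is $\eta=\frac14\xi^{-4}+h_1$. By (2),
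$$\eta''=12y_I\eta+2y_I^3+(\hat z+\xi)y_I+\text{const},$$
with $y_I$ evaluated at $\hat z+\xi$. The coefficient of $\xi^{-2}$ gives $h_1(0)=-\hat z/120$. Therefore
$$h(z^+,t)=-\Big(\frac1{40}+\frac1{120}\Big)\hat z\,t^2+O(t^3),$$
and the result follows because $d$ is odd. $\square$

We now come to the main result. Together with Lemma 5, it shows that the exponent in statement 1 of Theorem 8 is optimal for all $2\le k\le n$.

**Theorem 10.** *Let $\hat z$ be a pole of $y_I$ of index $k\ge2$. There is a set $Z$ with no accumulation point in $\Omega$ for which the following holds. Let $z_0\in\Omega\setminus Z$ be a regular point of $y_I$, and let $y$ solve $P_{II}^{(n)}(\epsilon)$ with the same initial values as $y_I$ at $z_0$. Then, as $\epsilon\to0$:*

1. *Exactly $k(k+1)$ poles of $y$ tend to $\hat z$. They form $N$ pairs $z_j^\pm$, with residues $\pm\epsilon^{-3}$, and*
$$z_j^+-z_j^-=\epsilon^3\big(1+O(\epsilon^2)\big).$$
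2. *For $1\le r\le k/2$ put $d_r=2k+3-4r$. There is a constant $A_r\neq0$ such that $d_r$ of the pairs satisfy*
$$z_j^\pm=\hat z+(A_r\epsilon^6)^{1/d_r}\big(1+o(1)\big),$$
*one pair for each value of the root.*
3. *If $k$ is even, these are all the pairs. If $k$ is odd there is one more, and it satisfies $z^\pm=\hat z\pm\frac12\epsilon^3+O(\epsilon^6)$.*

**Proof:** With $\nu_i$ as in (17), put
$$\Delta_0=1,\qquad \Delta_r=\det(\nu_{k-1-l-m})_{0\le l,m<r}.$$
We first show that $\Delta_r\ne0$ for $1\le r\le k/2$, unless $z_0$ lies in a discrete set. We then deduce the three statements from this.

*The determinants.* The function $y_1$ satisfies an inhomogeneous linear equation of order $2n$. Its homogeneous part is the linearisation of $P_I^{(n)}$ along $y_I$, whose indicial polynomial at $\hat z$ is $P$. Every solution of the inhomogeneous equation is the function $y_1$ of some family, since the $t^2$ terms of the initial values are arbitrary. By (16) and (17), applied at each pole, all these solutions are meromorphic in $\Omega$.

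The homogeneous equation therefore has a basis of $2n$ meromorphic solutions with distinct orders at $\hat z$. Each order is a root of $P$. So for every root $s$ there is a solution
$$\eta_s=\zeta^s(1+O(\zeta)).$$
Taking differences in (17), we see that the polar parts of the $\eta_s$ lie in the span of those of $G_0,\dots,G_{k-1}$. The polar parts of $\eta_{-3},\eta_{-5},\dots,\eta_{-2k-1}$ are independent, so they form a basis of that span.

We can thus choose a solution $Y$ of the inhomogeneous equation for which $V_1$ is holomorphic at $\hat z$. By (16),
$$Y=\beta\zeta^{-4}(1+O(\zeta)),\qquad \beta=\tfrac14N(3-2N)\ne0 .$$

For the family in the theorem, $y_1$ has zero initial values at $z_0$. Hence $y_1=Y-\sum_s\Gamma_s(z_0)\eta_s$. By Cramer's rule each $\Gamma_s$ is a quotient of Wronskians, and so is meromorphic in $\Omega$. Put $\zeta_0=z_0-\hat z$. Since $P(-4)\ne0$, formula (12) gives
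$$\Gamma_s(z_0)=\frac{\beta P(-4)}{(-4-s)P'(s)}\,\zeta_0^{-4-s}(1+O(\zeta_0)).$$
The polar part of $V_1$ is that of $2\sum\Gamma_s\eta_s$. Comparing with (17), we see that $\nu_i$ equals $2\Gamma_{-2i-3}/\mu_i$ plus a combination of the $\Gamma_{-2j-3}$ with $j>i$, whose coefficients are independent of $z_0$. Therefore
$$\nu_i=2\beta P(-4)\,\gamma_i\,\zeta_0^{2i-1}(1+O(\zeta_0)),\qquad 1\le i\le k-1.\tag{19}$$
For $1\le r\le k/2$, it follows that $\Delta_r$ is meromorphic in $z_0\in\Omega$, with
$$\Delta_r=\big(2\beta P(-4)\big)^r\zeta_0^{\,r(2k-2r-1)}\big(\det(\gamma_{k-1-l-m})+O(\zeta_0)\big).$$
By Lemma 3, none of these functions vanishes identically. Let $Z$ be the union of their zero sets, and fix a regular point $z_0\notin Z$.

*The polygons.* Extend the notation $d_r=2k+3-4r$ to $1\le r\le k$, and put $e_r=d_1+\dots+d_r$, $e_0=0$. By (17), a determinant of size $r$ in (15) is $O(t^{2r})$. Among terms of that size we have $e(I,J)\le e_r$, with equality only for
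$$I=\{0,\dots,r-1\},\qquad J=\{k-r,\dots,k-1\}.$$
For $r\le(k+1)/2$, this extreme term equals
$$\omega_r\,t^{2r}\big(\Delta_r+O(t)\big)\,\zeta^{N-e_r}(1+O(\zeta)),\qquad \omega_r\ne0 .$$

Fix $1\le r\le(k+1)/2$ and substitute $\zeta=t^{2/d_r}X$, with $X$ bounded. A term of size $l$ is then $O(|t|^{2(N+ld_r-e(I,J))/d_r})$. The sequence $ld_r-e_l$ has increments $d_r-d_l$, so it attains its minimum exactly at $l=r-1$ and $l=r$. After division by the corresponding power of $t$, $W$ therefore converges locally uniformly in $X$ to
$$X^{N-e_r}\big(\omega_{r-1}\Delta_{r-1}X^{d_r}+\omega_r\Delta_r\big).\tag{20}$$
For $r\le k/2$, Hurwitz's theorem gives one simple zero of $W$ for each root of
$$X^{d_r}=A_r:=-\frac{\omega_r\Delta_r}{\omega_{r-1}\Delta_{r-1}}\ne0 .$$

These zeros number $N$ in all if $k$ is even, and $N-1$ if $k$ is odd. In the odd case take $r=(k+1)/2$. Then $d_r=1$, $e_r=N$ and $\Delta_{r-1}\ne0$, so (20) has degree one and the last zero satisfies $\zeta=O(t^2)$.

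The same description holds with $-t$ in place of $t$. Shifting by $\pm t/2$, we obtain the zeros $z_j^\pm$ of $p(\cdot,\pm t)$. They satisfy statements 2 and 3, because $d_r\ge3$ for $r\le k/2$.

*The pairs.* Points belonging to different pairs are at least $c|t|^{2/3}$ apart, for some $c>0$. Also $z_j^+\ne z_j^-$. Otherwise $y$, and hence $U$, would be holomorphic at a zero of $p$, contrary to statement 3 of Theorem 4. So by (11) all $2N$ points are poles, with residues $\pm1/t$. Equation (18) becomes
$$\frac1{z_j^+-z_j^-}=\frac1t+O(t)+\sum_{l\ne j}\Big(\frac1{z_j^+-z_l^+}-\frac1{z_j^+-z_l^-}\Big).$$
The sum is $O(|t|^{-2/3})$, so $z_j^+-z_j^-\sim t$ for every $j$. Each bracket is then $O(|t|\cdot|t|^{-4/3})$, which gives $z_j^+-z_j^-=t(1+O(|t|^{2/3}))$. This is statement 1. $\square$

Since $y_I$ has only countably many poles, Theorem 10 holds at all its poles of index $k\ge2$ at once, for every $z_0$ outside a countable set. For poles of index 1, Theorem 8 requires no exceptions.

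As an illustration, take $n=k=2$. Then $P(s)=(s+3)(s+5)(s-6)(s-8)$, $\mu_1=-72$ and $\beta=-9/4$. The dominant terms of $W$ are $\zeta^3/3-a_1$, so $A_1=3\nu_1$. By (19), the six coalescing poles satisfy
$$(z_j^\pm-\hat z)^3\sim A_1\epsilon^6,\qquad A_1=\frac{45}{572}(z_0-\hat z)+O\big((z_0-\hat z)^2\big).$$
Already for the fourth order equation, then, the cluster has size of order $\epsilon^2$, although each of its three pairs has separation asymptotic to $\epsilon^3$.
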